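\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rL}{\mathord{\text{\rm L}}}

\begin{document}

\title[A short proof of Gamma stability]{A short proof of Gamma stability in free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product of $\sigma$-finite von Neumann algebras with $M_1^{\varphi_1}$ diffuse. Houdayer proved that no subalgebra $Q\subset M$ strictly containing $M_1$ can have a diffuse relative commutant in $M^\omega$. We give a short proof of this theorem, in full generality, from three elementary properties of a single projection on $\rL^2(M)$. The argument also yields the results of Houdayer and Houdayer--Ueda on subalgebras that have a diffuse intersection with $M_1$, without deformation/rigidity theory and without separability assumptions.
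\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A von Neumann algebra is \emph{diffuse} when it contains no minimal projection, and a subalgebra is \emph{with expectation} when it is the range of a faithful normal conditional expectation. Given a $\sigma$-finite von Neumann algebra $M$ and a free ultrafilter $\omega$ on $\N$, we write $M^\omega$ for the Ocneanu ultraproduct. For a separable ${\rm II_1}$ factor, diffuseness of $M'\cap M^\omega$ is property Gamma.

Popa \cite{Po83a} proved that a generator masa in a free group factor is maximal amenable, by establishing an \emph{asymptotic orthogonality property} for its central sequences. Houdayer \cite{Ho14} carried this method over to free products of any type and obtained the following \emph{Gamma stability} theorem. The purpose of this paper is to give a simpler proof of it.

\begin{letterthm}[{\cite[Theorem A]{Ho14}}]\label{thmA}
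Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product of $\sigma$-finite von Neumann algebras with respect to faithful normal states, and suppose that the centralizer $M_1^{\varphi_1}$ is diffuse. If $Q$ is a von Neumann algebra such that $M_1\subset Q\subset M$ and $Q'\cap M^\omega$ is diffuse, then $Q=M_1$.
\end{letterthm}

No trace, no separability and no expectation onto $Q$ is assumed. The proof in \cite{Ho14} splits a central sequence into its part in $M_1^\omega$ and a remainder. The remainder is controlled by asymptotic orthogonality, which takes analytic approximation, $\varepsilon$-orthogonality estimates and a case analysis of reduced words. The part in $M_1^\omega$ takes a separate mixing argument. Houdayer and Ueda \cite{HU15} later strengthened the asymptotic orthogonality property so as to cover every diffuse $M_1$.

Other approaches are known under additional hypotheses. In the tracial case, there are proofs by random matrices, for Connes-embeddable algebras \cite{HJNS19}, and by $\rL^p$-estimates for free Fourier multipliers \cite{HI23}. When $Q$ is amenable, or amenable relative to $M_1$, the central state method of Boutonnet and Carderi \cite{BC14} leads to the short proofs of absorption given by Ozawa \cite{Oz15} and by Boutonnet and Houdayer \cite{BH16}.

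Our proof centers a sequence with respect to $M$ instead of $M_1^\omega$. The two halves of the original argument are then replaced by one statement (Theorem \ref{key}): if $x\in M^\omega$ commutes with a diffuse abelian subalgebra of $M_1^{\varphi_1}$ and $E_M(x)=0$, then
$$E_M(x^*yx)=0\quad\text{for all } y\in M\ominus M_1 .$$
To see this, write $x=(x_n)^\omega$, take $a\in M_1$, and let $P$ be the projection onto the reduced words that begin in $M_2$. A partition of unity shows that $Pax_n$ tends to $0$ on the cyclic vector. Since $P$ commutes with the right actions of $M_1$ and $M_2$ modulo finite rank operators, $Pax_n$ then tends to $0$ on \emph{every} vector. This step is what removes the analytic elements and the case analysis. Theorem \ref{thmA} follows in a few lines.

The closest earlier work is \cite{BH16}. We take from it the identity in Lemma \ref{projection}(2) and its use to show that a completely positive map vanishes on $M\ominus M_1$. There the map is a conditional expectation provided by relative amenability, and its vanishing on $P$ comes from an intertwining criterion. That central sequences carry no mass on the range of $P$ is the idea of \cite[Lemma 2.1]{Po83a} (see also \cite[Proposition 3.5]{Ue11} and \cite{Ho14}), and cutting by fine partitions goes back to \cite{Po83b}. Projections that commute with an action modulo finite rank operators are familiar from \cite{JV84}, and related commutation properties were exploited for free products in \cite{Oz04}. Our contribution is the formulation of Theorem \ref{key}, its direct proof, and the observation that nothing more is needed.

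The same theorem applies to subalgebras that do not contain $M_1$. We call a von Neumann algebra \emph{discrete} if it has no nonzero diffuse direct summand.

\begin{letterthm}\label{thmB}
Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$ be a free product of $\sigma$-finite von Neumann algebras with respect to faithful normal states. Let $Q\subset M$ be a von Neumann subalgebra that contains a diffuse von Neumann subalgebra $D\subset M_1$ with expectation. Then $Q'\cap M\subset M_1$, and there is a projection $z\in\mathcal Z(Q'\cap M)\cap\mathcal Z(Q'\cap M^\omega)$ such that
\begin{itemize}
\item $Qz\subset zM_1z$ and
\item $(Q'\cap M^\omega)(1-z)=(Q'\cap M)(1-z)$.
\end{itemize}
Suppose in addition that $Q'\cap M$ is with expectation in $M$. Then $(Q'\cap M)(1-z)$ is discrete. In particular, if $Q'\cap M^\omega$ is diffuse, then $Q\subset M_1$.
\end{letterthm}

The additional hypothesis holds when $M$ is tracial, when $Q$ is with expectation (by \cite[Theorem IX.4.2]{Ta03}), and when $M_1\subset Q$ (as then $Q'\cap M\subset\mathcal Z(M_1)\subset M^\varphi$). These three cases recover, respectively, \cite[Theorem D]{Ho14}, \cite[Theorem A]{HU15}, and the extension of Theorem \ref{thmA} to diffuse $M_1$ obtained in \cite{HU15}. The original proofs of the first two use deformation/rigidity theory and assume separability.

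Section \ref{preliminaries} fixes notation and records the properties of $P$. Theorem \ref{key} is proved in Section \ref{vanishing}, and Theorems \ref{thmA} and \ref{thmB} are deduced from it in Section \ref{proofs}.

\section{Preliminaries}\label{preliminaries}

Von Neumann algebras are $\sigma$-finite, and subalgebras are unital.

\subsection*{Background on $\sigma$-finite von Neumann algebras}

Let $M$ act in standard form on $\mathcal H=\rL^2(M)$, with modular conjugation $J$, so that $M'=JMJ$. Let $\psi$ be a faithful normal state on $M$, with centralizer $M^\psi$ and canonical vector $\xi_\psi\in\mathcal H$. The vector $\xi_\psi$ is cyclic for $M$ and for $M'$, and $JpJ\xi_\psi=p\xi_\psi$ for every projection $p\in M^\psi$ (see \cite{Ta03}).

If $N$ is diffuse, so is every maximal abelian subalgebra $A\subset N$, because a minimal projection of $A$ would be minimal in $N$. A diffuse abelian algebra $A$ is the $\rL^\infty$-space of a nonatomic probability space. This has two consequences.
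\begin{itemize}
\item For every positive $\rho\in A_*$ and every $\varepsilon>0$, there are projections $p_1,\dots,p_m\in A$ with $\sum_jp_j=1$ and $\rho(p_j)\leq\varepsilon$ for all $j$.
\item Every diffuse von Neumann algebra contains a sequence of unitaries that tends to $0$ $\sigma$-weakly, for instance a Rademacher sequence in a maximal abelian subalgebra.
\end{itemize}

\subsection*{Free product von Neumann algebras}

Let $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$, and put $\Omega=\xi_\varphi$ and $M_i\ominus\C=\ker\varphi_i$. A \emph{reduced word} is a nonempty product of letters taken alternately from $M_1\ominus\C$ and $M_2\ominus\C$. We use the following standard facts (see \cite{VDN92}, \cite[Lemma 1]{Ba93} and \cite[Section 2]{Ue11}).
\begin{itemize}
\item The reduced words and $1$ span a $\sigma$-weakly dense $\ast$-subalgebra of $M$. The space $\mathcal H$ is the orthogonal sum of $\C\Omega$ and of the closed spans of the vectors $v\Omega$, where $v$ runs over the reduced words of a given length that begin in a given $M_i$.
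\item The modular group $\sigma^\varphi$ restricts to $\sigma^{\varphi_i}$ on $M_i$. In particular, $M_1^{\varphi_1}\subset M^\varphi$.
\item The $\varphi$-preserving faithful normal conditional expectation $E_{M_1}:M\to M_1$ vanishes on the reduced words that have a letter in $M_2\ominus\C$.
\end{itemize}

Put $M\ominus M_1=\ker E_{M_1}$ and
$$y^\circ=y-E_{M_1}(y)\quad\text{for } y\in M.$$
Let $\mathcal W$ be the set of reduced words that begin and end in $M_2$. Every reduced word lies in $M_1$ or in $M_1\mathcal WM_1$, and $y\mapsto y^\circ$ is $\sigma$-weakly continuous. Hence $M\ominus M_1$ is the $\sigma$-weakly closed span of $M_1\mathcal WM_1$.

Let $P$ be the orthogonal projection onto the closed span of the vectors $v\Omega$, where $v$ is a reduced word that begins in $M_2$. Put $P^\perp=1-P$, and let $P_0$ be the orthogonal projection onto $\C\Omega$.

\begin{lem}\label{projection}
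The projection $P$ has the following properties.
\begin{enumerate}
\item $PaP=\varphi(a)P$ for all $a\in M_1$.
\item $P^\perp wP^\perp=0$ for all $w\in\mathcal W$.
\item $P$ commutes with $JM_1J$, and $P+P_0$ commutes with $JM_2J$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ If $a\in M_1\ominus\C$ and $v$ is a reduced word beginning in $M_2$, then $av$ is a reduced word beginning in $M_1$. So $PaP=0$.

$(2)$ If $v$ is $1$ or a reduced word beginning in $M_1$, then $wv$ is a reduced word beginning in $M_2$. So $wP^\perp\mathcal H\subset P\mathcal H$.

$(3)$ Let $R$ be the projection defined like $P$, using the words that \emph{end} in $M_2$. Both $P$ and $R$ commute with $\Delta_\varphi^{{\rm i}t}$, since $\sigma^\varphi$ preserves each $M_i\ominus\C$. The formula $Jv^*\Omega=\Delta_\varphi^{1/2}v\Omega$ therefore shows that $J$ exchanges their ranges, that is, $JPJ=R$. The span of the words ending in $M_2$ is stable under left multiplication by $M_1$. After adjoining $1$, it is stable under left multiplication by $M_2$. Thus $R\in M_1'$ and $R+P_0\in M_2'$, and it remains to conjugate by $J$.
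\end{proof}

\subsection*{Ultraproduct von Neumann algebras}

Let $\mathcal I^\omega(M)$ consist of the bounded sequences in $M$ that tend to $0$ $\ast$-strongly along $\omega$. Let $\mathcal M^\omega(M)$ consist of the bounded sequences that multiply $\mathcal I^\omega(M)$ into itself on both sides. The quotient $M^\omega=\mathcal M^\omega(M)/\mathcal I^\omega(M)$ is a von Neumann algebra, the constant sequences form a von Neumann subalgebra $M\subset M^\omega$, and
$$E_M:M^\omega\to M:(x_n)^\omega\mapsto\sigma\text{-weak}\lim_{n\to\omega}x_n$$
is a faithful normal conditional expectation (see \cite{Oc85,AH12}). By bimodularity, $E_M(Q'\cap M^\omega)=Q'\cap M$ for every von Neumann subalgebra $Q\subset M$.

Every bounded sequence in the centralizer of a faithful normal state $\psi$ defines an element of $M^\omega$. Indeed, for $c\in M^\psi$ and $b\in M$, both $\|bc\xi_\psi\|$ and $\|cb\xi_\psi\|$ are at most $\|c\|\,\|b\xi_\psi\|$.

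\section{Asymptotic vanishing in the ultraproduct framework}\label{vanishing}

In this section, $M$ is a free product as above and $A\subset M_1$ is a diffuse abelian von Neumann subalgebra with $A\subset M^\psi$ for some faithful normal state $\psi$ on $M$. Only the case $\psi=\varphi$ is needed for Theorem \ref{thmA}.

\begin{thm}\label{key}
Let $x\in A'\cap M^\omega$ satisfy $E_M(x)=0$. Then
\begin{enumerate}
\item $E_M(x^*yx)=0$ for every $y\in M\ominus M_1$;
\item $y^\circ x=0$ for every $y\in M$ that commutes with $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $x=(x_n)^\omega$. After scaling, we may assume that $\|x_n\|\leq1$ for all $n$. Put $\xi=\xi_\psi$.

\begin{claim}\label{claim1}
For every $a\in M_1$, we have $\lim_{n\to\omega}\|Pax_n\xi\|=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim1}]
Given $\varepsilon>0$, choose projections $p_1,\dots,p_m\in A$ with $\sum_jp_j=1$ and $\varphi(ap_ja^*)\leq\varepsilon^2$ for all $j$. Consider the projection $F=\sum_jp_j\,Jp_jJ$. By Lemma \ref{projection}(1) and (3),
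$$(PaF)(PaF)^*=\sum_jPap_ja^*P\,Jp_jJ=P\sum_j\varphi(ap_ja^*)\,Jp_jJ\leq\varepsilon^2 ,$$
so $\|PaF\|\leq\varepsilon$. On the other hand, $Fx_n\xi=\sum_jp_jx_np_j\xi$ and $\sum_jp_jxp_j=x$, so $\|Fx_n\xi-x_n\xi\|\to0$ as $n\to\omega$. Hence $\lim_{n\to\omega}\|Pax_n\xi\|\leq\varepsilon$.
\end{proof}

\begin{claim}\label{claim2}
For every $a\in M_1$, we have $Pax_n\to0$ strongly as $n\to\omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim2}]
Consider the closed subspace
$$\mathcal K=\Big\{\eta\in\mathcal H:\lim_{n\to\omega}\|Pax_n\eta\|=0\Big\}.$$
It is invariant under $JM_1J$, which commutes with every $Pax_n$. Since $E_M(x)=0$, we have $ax_n\eta\to0$ weakly for all $\eta\in\mathcal H$, and thus $\|P_0ax_n\eta\|\to0$. So replacing $P$ by $P+P_0$ does not change $\mathcal K$. By Lemma \ref{projection}(3), $\mathcal K$ is then invariant under $JM_2J$ as well, hence under $JMJ=M'$. It contains the $M'$-cyclic vector $\xi$ by Claim \ref{claim1}. Therefore $\mathcal K=\mathcal H$.
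\end{proof}

We can now prove $(1)$. The map $\Phi:M\to M$ given by $\Phi(y)=E_M(x^*yx)$ is normal, so it is enough to treat $y=b^*wa$ with $a,b\in M_1$ and $w\in\mathcal W$. For all $\eta,\zeta\in\mathcal H$, Claim \ref{claim2} and Lemma \ref{projection}(2) give
$$\langle\Phi(y)\eta,\zeta\rangle=\lim_{n\to\omega}\langle w\,ax_n\eta,\,bx_n\zeta\rangle=\lim_{n\to\omega}\langle wP^\perp ax_n\eta,\,P^\perp bx_n\zeta\rangle=0.$$

For $(2)$, let $y\in M$ commute with $x$, so that $\Phi(sy)=\Phi(s)y$ for all $s\in M$. Both $(y^\circ)^*$ and $(y^\circ)^*E_{M_1}(y)$ belong to $M\ominus M_1$. By $(1)$,
$$E_M\big((y^\circ x)^*(y^\circ x)\big)=\Phi\big((y^\circ)^*y^\circ\big)=\Phi\big((y^\circ)^*\big)\,y-\Phi\big((y^\circ)^*E_{M_1}(y)\big)=0.$$
Since $E_M$ is faithful, $y^\circ x=0$.
\end{proof}

The well-known control of relative commutants (see \cite{Po83b} and \cite[Corollary 3.2]{Ue11}) is a special case.

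\begin{cor}\label{commutant}
We have $A'\cap M\subset M_1$.
\end{cor}

\begin{proof}
Take unitaries $u_n\in A$ that tend to $0$ $\sigma$-weakly. Then $u=(u_n)^\omega$ is a unitary in $A'\cap M^\omega$ with $E_M(u)=0$. Every $y\in A'\cap M$ commutes with $u$. So $y^\circ u=0$, and $y^\circ=0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
We apply Section \ref{vanishing} with $\psi=\varphi$ and with $A$ maximal abelian in $M_1^{\varphi_1}$. Since $A\subset M_1\subset Q$, Corollary \ref{commutant} gives $Q'\cap M\subset\mathcal Z(M_1)\subset M^\varphi$.

Choose unitaries $U_k$ in the diffuse algebra $Q'\cap M^\omega$ that tend to $0$ $\sigma$-weakly. The elements $c_k=E_M(U_k)\in Q'\cap M$ form a bounded sequence in $M^\varphi$ that also tends to $0$ $\sigma$-weakly. They therefore define an element $c=(c_k)^\omega\in Q'\cap M^\omega$ with $E_M(c)=0$.

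Let $y\in Q$. Applying Theorem \ref{key}(2) to $U_k-c_k$ and to $c$, we get
$$y^\circ U_k=y^\circ c_k\quad\text{and}\quad y^\circ c=0.$$
As $U_k$ is unitary, the first equality shows that $y^\circ(y^\circ)^*=(y^\circ c_k)(y^\circ c_k)^*$ for every $k$. In $M^\omega$, this reads $y^\circ(y^\circ)^*=(y^\circ c)(y^\circ c)^*=0$. Hence $y\in M_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Here we use one further result: every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer. This is a consequence of \cite[Theorem 11.1]{HS90}; see \cite[Lemma 2.1]{HU15}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a faithful normal state on $D$ with diffuse centralizer, and let $A$ be maximal abelian in that centralizer. Composing this state with the expectations $M\to M_1\to D$ gives a faithful normal state $\psi$ on $M$ with $A\subset M^\psi$. So Section \ref{vanishing} applies, and $N=Q'\cap M$ is contained in $M_1$ by Corollary \ref{commutant}.

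It follows that $y^\circ$ commutes with $N$ for every $y\in Q$. Thus
$$\{c\in N: y^\circ c=0\text{ for all }y\in Q\}$$
is a $\sigma$-weakly closed two-sided ideal of $N$, and it equals $Nz$ for a projection $z\in\mathcal Z(N)$. For $y\in Q$, we have $zyz=yz=E_{M_1}(y)z\in M_1$. Hence $Qz\subset zM_1z$.

Let $x\in Q'\cap M^\omega$ satisfy $E_M(x)=0$. For all $y\in Q$, Theorem \ref{key}(2) gives $y^\circ x=0$, and so $y^\circ E_M(xx^*)=0$. Therefore $E_M(xx^*)\in Nz$, and $(1-z)x=0$ by faithfulness of $E_M$. The same applies to $x^*$, so $x=zxz$. Every element of $Q'\cap M^\omega$ is the sum of such an $x$ and an element of $N$. This shows that $z$ is central in $Q'\cap M^\omega$ and that $(Q'\cap M^\omega)(1-z)=N(1-z)$.

Now let $N\subset M$ be with expectation $E_N$, and suppose that $Np$ is diffuse for some nonzero projection $p\leq1-z$ in $\mathcal Z(N)$. Choose a faithful normal state $\theta$ on $N=Np\oplus N(1-p)$ such that $N^\theta p$ is diffuse. Take unitaries $v_n$ of $N^\theta p$ that tend to $0$ $\sigma$-weakly. They lie in the centralizer of $\theta\circ E_N$, so they define an element
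$$v=(v_n)^\omega\in(Q'\cap M^\omega)(1-z)\subset M.$$
Then $v=E_M(v)=0$, which contradicts $v^*v=p$. Hence $N(1-z)$ is discrete. If $Q'\cap M^\omega$ is diffuse, its discrete direct summand $N(1-z)$ must vanish, so $z=1$ and $Q\subset M_1$.
\end{proof}

\begin{thebibliography}{HJNS19}

\bibitem[AH12]{AH12} H. Ando, U. Haagerup, \emph{Ultraproducts of von Neumann algebras.} J. Funct. Anal. {\bf 266} (2014), 6842--6913.

\bibitem[Ba93]{Ba93} L. Barnett, \emph{Free product von Neumann algebras of type ${\rm III}$.} Proc. Amer. Math. Soc. {\bf 123} (1995), 543--553.

\bibitem[BC14]{BC14} R. Boutonnet, A. Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups.} Geom. Funct. Anal. {\bf 25} (2015), 1688--1705.

\bibitem[BH16]{BH16} R. Boutonnet, C. Houdayer, \emph{Amenable absorption in amalgamated free product von Neumann algebras.} Kyoto J. Math. {\bf 58} (2018), 583--593. arXiv:1606.00808.

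\bibitem[HS90]{HS90} U. Haagerup, E. St{\o}rmer, \emph{Equivalence of normal states on von Neumann algebras and the flow of weights.} Adv. Math. {\bf 83} (1990), 180--262.

\bibitem[HJNS19]{HJNS19} B. Hayes, D. Jekel, B. Nelson, T. Sinclair, \emph{A random matrix approach to absorption in free products.} Int. Math. Res. Not. (2021). arXiv:1912.11569.

\bibitem[Ho14]{Ho14} C. Houdayer, \emph{Gamma stability in free product von Neumann algebras.} Comm. Math. Phys. {\bf 336} (2015), 831--851. arXiv:1403.4098.

\bibitem[HI23]{HI23} C. Houdayer, A. Ioana, \emph{Asymptotic freeness in tracial ultraproducts.} Forum Math. Sigma {\bf 12} (2024). arXiv:2309.15029.

\bibitem[HU15]{HU15} C. Houdayer, Y. Ueda, \emph{Asymptotic structure of free product von Neumann algebras.} Math. Proc. Cambridge Philos. Soc. {\bf 161} (2016), 489--516. arXiv:1503.02460.

\bibitem[JV84]{JV84} P. Julg, A. Valette, \emph{$K$-theoretic amenability for ${\rm SL}_2(\mathbf Q_p)$, and the action on the associated tree.} J. Funct. Anal. {\bf 58} (1984), 194--215.

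\bibitem[Oc85]{Oc85} A. Ocneanu, \emph{Actions of discrete amenable groups on von Neumann algebras.} Lecture Notes in Math. {\bf 1138}, Springer, 1985.

\bibitem[Oz04]{Oz04} N. Ozawa, \emph{A Kurosh-type theorem for type ${\rm II_1}$ factors.} Int. Math. Res. Not. (2006), Art. ID 97560.

\bibitem[Oz15]{Oz15} N. Ozawa, \emph{A remark on amenable von Neumann subalgebras in a tracial free product.} Proc. Japan Acad. Ser. A Math. Sci. {\bf 91} (2015), 104. arXiv:1501.06373.

\bibitem[Po83a]{Po83a} S. Popa, \emph{Maximal injective subalgebras in factors associated with free groups.} Adv. Math. {\bf 50} (1983), 27--48.

\bibitem[Po83b]{Po83b} S. Popa, \emph{Orthogonal pairs of $\ast$-subalgebras in finite von Neumann algebras.} J. Operator Theory {\bf 9} (1983), 253--268.

\bibitem[Ta03]{Ta03} M. Takesaki, \emph{Theory of operator algebras ${\rm II}$.} Encyclopaedia Math. Sci. {\bf 125}, Springer, 2003.

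\bibitem[Ue11]{Ue11} Y. Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras.} Adv. Math. {\bf 228} (2011), 2647--2671. arXiv:1011.5017.

\bibitem[VDN92]{VDN92} D.-V. Voiculescu, K.J. Dykema, A. Nica, \emph{Free random variables.} CRM Monograph Series {\bf 1}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
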